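\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\setlist[enumerate]{label=(\roman*),leftmargin=*,itemsep=2pt}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathcal N}
\newcommand{\I}{\mathcal I}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\sS}{\mathsf S}
\newcommand{\sC}{\mathsf C}
\newcommand{\sM}{\mathsf M}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\,\bar d}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Fr}{\mathrm F}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
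\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\osc}{osc}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{Exact Asymptotic Efficiency for Mat\'ern Gaussian Processes\\
with Arbitrary Measurement Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Gaussian process with a Mat\'ern kernel is observed at $n$ sites of a fixed
domain, with independent measurement errors of law $P$. Qaqish, Banerjee and Li
proved that, for sub-Gaussian $P$, the Gaussian maximum likelihood estimator
(MLE) is asymptotically normal. They located its covariance up to constant
factors and left open the smallest variance attainable under a given $P$. We
determine both quantities, in every dimension and for every unknown smoothness,
for designs with a limiting density. The limit theorem for the MLE needs only
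four moments, and its covariance has a closed form. The exact efficiency bound
for the kernel parameters is the same expression with the nugget variance
replaced by $1/\I(P)$, where $\I(P)$ is the Fisher information of $P$ for
location. One estimator, which does not use $P$, attains this bound for every
$P$ with $\I(P)<\infty$, with no moment or symmetry condition. If
$\I(P)=\infty$, it estimates amplitude and smoothness at a faster rate than the
MLE. In particular, the MLE of the smoothness is efficient only for Gaussian
errors.
\end{abstract}

\tableofcontents

\section{Introduction}

A standard model for spatial data adds independent measurement errors to a
Gaussian process (GP) with the Mat\'ern kernel
\[
 K(x)=\sigma^2\frac{2^{1-\nu}}{\Gamma(\nu)}(|x|/l)^\nu\,\mathsf K_\nu(|x|/l),
 \qquad x\in\R^d .
\]
The variance $\sigma^2$, lengthscale $l$, smoothness $\nu$ and error variance
$t$, called the nugget, are usually fitted by maximizing the Gaussian
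likelihood, whether or not the errors are Gaussian. On a fixed domain, $\nu$,
$t$ and $\sigma^2l^{-2\nu}$ can be estimated consistently. The lengthscale can
be as well if and only if $d\ge4$ \citep{zhang,anderes,pillai}.

\citet[Theorem~3.1]{qbl} proved that the joint MLE is asymptotically normal,
with rate $n^{-d/(4\nu+2d)}$ for the smoothness. Their errors are sub-Gaussian
and their sites fill a cube. Their normalized information matrix is shown to be
bounded above and below, but no limit is given. They also prove that the rates
are minimax, and point out that this does not determine the best variance under
a fixed error law. For Gaussian errors, \citet{castruccio} has since shown that
the MLE is efficient.

This paper settles the question for general errors. We first prove the limit
theorem for the MLE under four moments. No fewer will do, since the fourth
moment appears in the limit. We also compute the limit $J(t)$ of the information
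matrix for sites with an arbitrary limiting density. We then show that the
efficiency bound under an error law $P$ is $J(t_*)^{-1}$, where $1/t_*$ is the
Fisher information $\I(P)$ of $P$ for location, and we attain this bound without
knowing $P$. The efficiency of the MLE of $\nu$ is therefore
\[
 \{\Var(P)\,\I(P)\}^{-d/(2\nu+d)} .
\]

There are two main difficulties. The true likelihood is an $n$-dimensional
integral with no usable formula, so its information has to be bounded
indirectly. And an efficient estimator must apply a nonlinear function to
residuals. When the field is rough this creates a bias that can exceed the
standard error and that depends on the unknown $P$.

Section~\ref{sec:back} gives the model and earlier work,
Section~\ref{sec:theory} the results, and Section~\ref{sec:disc} their
limitations. The proofs are in the Appendix.

\section{Background and related work}\label{sec:back}

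\subsection{Background}

Write $\bar d\xi=(2\pi)^{-d}d\xi$. In the spectral coordinates
$\theta=(\eta,\nu,a)$ of \citet{qbl}, the kernel is
$K(x)=\int e^{i\xi\cdot x}f_\theta(\xi)\db\xi$, with
\[
 f_\theta=e^\eta m_a^{-\beta},\qquad m_a(\xi)=a+|\xi|^2,\qquad \beta=\nu+d/2 .
\]
Here $a=l^{-2}$ is called the range parameter, and
$e^\eta=(4\pi)^{d/2}\Gamma(\beta)\sigma^2l^{-2\nu}/\Gamma(\nu)$. Let $F$ be a
centered GP with this kernel. We observe
\[
 Y_j=F(x_j)+\eps_j,\qquad j=1,\dots,n,
\]
where the $\eps_j$ are iid with law $P$ and independent of $F$. The sites
$x_j=x_{n,j}$ lie in a compact set $D$ and may be repeated. Random sites are
independent of the field and the errors, and we condition on them.

The Fisher information of $P$ for location is
\begin{equation}\label{eq:huber}
 \I(P)=\sup_{\psi\in C_c^1(\R)}\frac{\{\E\psi'(\eps)\}^2}{\E\psi(\eps)^2}
 \in(0,\infty],\qquad t_*=1/\I(P).
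\end{equation}
By \citet[Theorem~3]{huber}, it is finite exactly when $P$ has an absolutely
continuous density $q$ with $\int q'^2/q<\infty$, and it then equals this
integral. If $P$ has variance $t_0\in(0,\infty)$, then $t_*\le t_0$, with
equality only for Gaussian $P$.

\subsection{Related work on Mat\'ern parameter inference}

Likelihood theory with a nugget begins with \citet{chen} and \citet{tang}, who
take the smoothness as known. The closest results are those of \citet{qbl},
described above, and \citet{castruccio}. The latter treats a wide class of
spectral densities with Gaussian errors and proves local asymptotic normality
(LAN) and efficiency of the MLE. With a nugget, he computes the information
on regular grids for known smoothness. He also obtains the constant for
the range in $d=4$ on designs without large gaps, so the value in
\eqref{eq:Jaa} below is his. \citet{simas} prove LAN on grids without a nugget.
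In one dimension, explicit bounds under Gaussian noise are due to
\citet{gloter} for diffusions and to \citet{szymanski} for fractional Brownian
motion.

That $1/\I(P)$ acts as an effective noise variance is known in other problems,
including nonparametric regression \citep{grama} and spiked random matrices
\citep{perry}. Adaptation to an unknown error law is classical
\citep{stone,bickel}. \citet{mykland} use local M-estimators to reduce noise in
volatility estimation. LAN with non-Gaussian noise is also the subject of a
recent preprint on fractional stochastic volatility models \citep{fsv}. We use
nothing from it and claim no priority for one-dimensional cases that it may
cover.

Several of our tools are borrowed. The normalization and the spectral bounds of
Lemma~\ref{lem:spec} come from \citet[Lemmas~A.4 and~A.11]{qbl}.
Lemma~\ref{lem:szego} is a version for empirical measures of eigenvalue
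asymptotics of the type proved by \citet{widom}. Lemma~\ref{lem:stam} is a
second-order form of the convolution inequality of \citet{stam}. The final step
of our estimator is the generalized method of moments \citep{hansen}.

\section{Theory}\label{sec:theory}

\subsection{Model and assumptions}

Let $\sS=\sS(\theta)$ be the covariance matrix of the $F(x_j)$, and put
$\sC=\sS+tI$. An MLE $(\widehat\theta_n,\widehat t_n)$ is any measurable global
maximizer over $\Theta$ of
\[
 \ell_n(\theta,t)=-\tfrac12\{\log\det\sC+Y^\top\sC^{-1}Y\}.
\]
For a true value $\theta_0$, put $R_n=n^{1/(2\beta_0)}$ and $r_n=R_n^{d/2}$.
Put $b_n=\sqrt{\log n}$ if $d=4$ and $b_n=R_n^{(d-4)/2}$ if $d>4$. The
normalized error is
\[
 h_n(\theta)=\bigl(r_nu,\ r_nv,\ b_n(a-a_0)\bigr),\qquad
 v=\nu-\nu_0,\quad u=\eta-\eta_0-2v\log R_n,
\]
with the last coordinate omitted when $d\le3$. Let $J_n(\theta_0,t)$ be the
Fisher information of $\N(0,\sC)$ at $\theta_0$ in these coordinates. Uniform
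convergence of laws refers to the bounded Lipschitz distance.

\begin{assumption}[Parameter space]\label{a:par}
The set $\Theta\subset\R\times(0,\infty)^3$ and the set $\mathcal K\subset\Theta$
of true values are compact. If $d\ge4$, $\mathcal K$ lies in the interior of
$\Theta$. If $d\le3$, the sections $\{a:(\eta,\nu,a,t)\in\Theta\}$ are nonempty
and Hausdorff continuous for $(\eta,\nu,t)$ near the projection of $\mathcal K$.
\end{assumption}

\begin{assumption}[Nondegenerate design]\label{a:nd}
The smallest eigenvalue of $J_n(\theta,t)$ is bounded away from zero for large
$n$, uniformly on each compact set of $(\theta,t)$.
\end{assumption}

Call $\rho=\rho_n$ an \emph{intermediate scale} if
$n^\epsilon\le\rho\le n^{1/d-\epsilon}$ for some $\epsilon>0$ and all large $n$.

\begin{assumption}[Limiting density]\label{a:den}
There is a function $p\ge0$ with $\int p>0$ such that, for every intermediate
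scale $\rho$ and every $\chi\in C_c(\R^d)$,
\[
 \frac{\rho^d}{n}\sum_{j}\chi\{\rho(x_j-x)\}\longrightarrow p(x)\int\chi
 \qquad\text{in Lebesgue measure as a function of }x .
\]
\end{assumption}

\begin{assumption}[Four moments]\label{a:mom}
The law of $\eps_j/\sqrt{t_0}$ belongs to a class $\mathcal P$ of laws with mean
zero, variance one and uniformly integrable fourth powers.
\end{assumption}

The hypotheses of \citet[Theorem~3.1]{qbl} imply Assumptions~\ref{a:par},
\ref{a:nd} and~\ref{a:mom}; for the second, this is their Lemma~A.6.
Assumption~\ref{a:den} holds for regular and jittered grids on a cube. It holds
almost surely for iid sites from any law on $D$ that is not singular with
respect to Lebesgue measure (Lemma~\ref{lem:iid}). No continuity, upper bound
or lower bound is required of $p$. Assumption~\ref{a:mom} is used only for the
MLE.

\subsection{MLE asymptotics and limiting covariance}

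Put
\[
 \phi(z)=e^\eta|z|^{-2\beta},\qquad
 \Pi_t(x,z)=\frac{p(x)\phi(z)}{p(x)\phi(z)+t},\qquad
 g(z)=\bigl(1,\,-2\log|z|,\,-\beta|z|^{-2}\bigr)^\top .
\]
For $d>4$ define
\begin{equation}\label{eq:J}
 J(\theta,t)=\frac12\iint g(z)g(z)^\top\,\Pi_t(x,z)^2\db z\,dx .
\end{equation}
For $d\le4$, use \eqref{eq:J} with the first two components of $g$. For $d=4$,
complete this block by zero off-diagonal entries and
\begin{equation}\label{eq:Jaa}
 J_{aa}=\frac{\beta\,|\{p>0\}|}{32\pi^2}.
\end{equation}

\begin{theorem}[The Gaussian MLE]\label{thm:mle}\leavevmode
\begin{enumerate}
\item Under Assumptions~\ref{a:par}, \ref{a:nd} and~\ref{a:mom}, the distance
between the law of
$\bigl(h_n(\widehat\theta_n),\sqrt n(\widehat t_n-t_0)\bigr)$ and
\[
 \N\bigl(0,\diag\{J_n(\theta_0,t_0)^{-1},\Var(\eps_1^2)\}\bigr)
\]
tends to zero, uniformly over $\mathcal K\times\mathcal P$.
\item Assumption~\ref{a:den} implies Assumption~\ref{a:nd}. It also implies
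$J_n(\theta,t)\to J(\theta,t)$ uniformly on compact sets, provided that, when
$d=4$, $p>0$ almost everywhere on $D$.
\end{enumerate}
\end{theorem}

The entries of $J$ are beta integrals. With $\alpha=(d-k)/(2\beta)$, put
\[
 \Lambda(k)=\frac12\iint|z|^{-k}\Pi_t^2\db z\,dx
 =\frac{|\mathbb S^{d-1}|\,\Gamma(\alpha)\Gamma(2-\alpha)}{4\beta(2\pi)^d}
 \int\Bigl(\frac{e^\eta p(x)}{t}\Bigr)^{\alpha}dx .
\]
Then $J_{uu}=\Lambda(0)$, $J_{uv}=2\Lambda'(0)$ and $J_{vv}=4\Lambda''(0)$. For
$d>4$, $J_{ua}=-\beta\Lambda(2)$, $J_{va}=-2\beta\Lambda'(2)$ and
$J_{aa}=\beta^2\Lambda(4)$. For example, if $d\le4$ and $\alpha=d/(2\beta_0)$,
\[
 r_n(\widehat\nu_n-\nu_0)\Rightarrow
 \N\Bigl(0,\ \frac{\beta_0^2}{\Lambda(0)\{\psi_1(\alpha)+\psi_1(2-\alpha)+s_p^2\}}\Bigr).
\]
Here $\psi_1$ is the trigamma function, and $s_p^2$ is the variance of $\log p$
under the density proportional to $p^\alpha$.

\subsection{Adaptive estimation}

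Define $J(\theta,0)^{-1}=\lim_{t\downarrow0}J(\theta,t)^{-1}$. This matrix is
zero, except for the entry $J_{aa}^{-1}$ when $d=4$. The design sequence, and
hence $p$, is regarded as known.

\begin{theorem}[One estimator for all error laws]\label{thm:adapt}
Let Assumption~\ref{a:den} hold and let $\mathcal R\subset\R\times(0,\infty)^2$
be compact. There are randomized estimators $\theta_n^*$, not depending on $P$,
such that for every probability law $P$ on $\R$,
\[
 h_n(\theta_n^*)\Rightarrow\N\bigl(0,J(\theta_0,t_*)^{-1}\bigr),
 \qquad t_*=1/\I(P),
\]
uniformly over $\theta_0\in\mathcal R$.
\end{theorem}

Cauchy errors are included. Uniform and Bernoulli errors, two of the laws
simulated by \citet{qbl}, have $\I(P)=\infty$. For them
$r_n(\nu_n^*-\nu_0)\to0$ in probability.

\subsection{Minimax optimality}

The covariance in Theorem~\ref{thm:adapt} cannot be reduced, even if $P$ is
known. Let $\mathbb P_{n,h}$ be the true law of $Y$ at the parameter with
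$h_n(\theta)=h$, taking $a=a_0$ if $d\le3$.

\begin{theorem}[LAN of the true likelihood]\label{thm:lan}
Let Assumption~\ref{a:den} hold, with $p>0$ almost everywhere on $D$ if $d=4$.
Suppose $\I(P)<\infty$ and put $J_*=J(\theta_0,t_*)$. There are statistics
$\Delta_n\Rightarrow\N(0,J_*)$ such that, for every $h$, under $\mathbb P_{n,0}$,
\[
 \log\frac{d\mathbb P_{n,h}}{d\mathbb P_{n,0}}
 =h^\top\Delta_n-\tfrac12h^\top J_*h+o_P(1).
\]
\end{theorem}

\begin{corollary}[Exact minimax constants]\label{cor:minimax}
Assume the hypotheses of Theorem~\ref{thm:lan}.
\begin{enumerate}
\item Let $\mathsf L\ge0$ be bounded and continuous, with symmetric convex
sublevel sets, and let $Z\sim\N(0,J_*^{-1})$. Then
\[
 \lim_{M\to\infty}\liminf_{n\to\infty}\ \inf_{T_n}\ \sup_{|h|\le M}
 \E_{n,h}\,\mathsf L\{h_n(T_n)-h\}=\E\,\mathsf L(Z).
\]
The estimator $\theta_n^*$ attains this value if $\theta_0$ is interior to
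$\mathcal R$.
\item If Assumptions~\ref{a:par} and~\ref{a:mom} also hold, the ratio of the
optimal asymptotic variance to that of the MLE is
\[
 \{t_0\I(P)\}^{-d/(2\nu_0+d)}\ \text{ for $\nu$ and $\eta$},\qquad
 \{t_0\I(P)\}^{-(d-4)/(2\nu_0+d)}\ \text{ for $a$ when $d\ge4$}.
\]
\end{enumerate}
\end{corollary}

For Laplace errors with $d=2$ and $\nu_0=1/2$, the efficiency is
$2^{-2/3}\approx0.63$. For the range in $d=4$, the MLE loses nothing.

\subsection{Proof heuristic}

Let $\zeta=-t_*q'/q$, so that $\zeta(\eps_j)$ has variance $t_*$. Integration by
parts shows that the true score is essentially the conditional expectation,
given $Y$, of the Gaussian score of the unobserved vector $F+\zeta(\eps)$. This
bounds the true information by $J_n(\theta_0,t_*)$.

Conversely, fit a polynomial robustly on each ball of radius of order $1/R_n$.
Apply a function $\psi\approx\zeta$ to the residuals, and then a filter that
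annihilates polynomials. The output is close to the filtered version of
$F+\zeta(\eps)$, and its squares, integrated over space, carry all the
information. Their means can be computed from $\theta$ and $P$. The
Cram\'er--Rao inequality shows that these means depend on $P$ so weakly that an
estimate of $P$ may be substituted, which removes the bias.

\section{Discussion and future work}\label{sec:disc}

The error law enters the covariance of the kernel MLE through its variance,
and it enters the efficiency bound through its Fisher information. Several
matters are not settled here.

First, the estimator $\theta_n^*$ proves attainability and is not meant for
computation. Its tuning level grows at an unspecified slow rate, and the
convergence is for each fixed $P$. Next, when $\I(P)=\infty$ we do not find the
optimal rate, and we do not study efficient estimation of the nugget. Our
limits are in distribution; the exponential tails and moment convergence of
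\citet{qbl} are not claimed under four moments. Finally, the information
inequality of Lemma~\ref{lem:stam} holds for every design, but we prove that it
is attained only under Assumption~\ref{a:den}.

\begin{thebibliography}{99}\small\setlength{\itemsep}{0pt}
\bibitem[Anderes(2010)]{anderes} Anderes, E. (2010). On the consistent
separation of scale and variance for Gaussian random fields. \emph{Ann.
Statist.} 38, 870--893.
\bibitem[arXiv:2612.36936(2026)]{fsv} arXiv:2612.36936 (2026). Local asymptotic
normality for partially observed fractional stochastic volatility models with
non-Gaussian noise.
\bibitem[Bickel(1982)]{bickel} Bickel, P. J. (1982). On adaptive estimation.
\emph{Ann. Statist.} 10, 647--671.
\bibitem[Castruccio(2026)]{castruccio} Castruccio, S. (2026). Efficient
estimation for Gaussian fields under infill asymptotics: a unified theory.
arXiv:2612.19977.
\bibitem[Chen et~al.(2000)]{chen} Chen, H.-S., Simpson, D. G. and Ying, Z.
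(2000). Infill asymptotics for a stochastic process model with measurement
error. \emph{Statist. Sinica} 10, 141--156.
\bibitem[Gloter and Jacod(2001)]{gloter} Gloter, A. and Jacod, J. (2001).
Diffusions with measurement errors. I. Local asymptotic normality. \emph{ESAIM
Probab. Stat.} 5, 225--242.
\bibitem[Grama and Nussbaum(2002)]{grama} Grama, I. and Nussbaum, M. (2002).
Asymptotic equivalence for nonparametric regression. \emph{Math. Methods
Statist.} 11, 1--36.
\bibitem[Hansen(1982)]{hansen} Hansen, L. P. (1982). Large sample properties of
generalized method of moments estimators. \emph{Econometrica} 50, 1029--1054.
\bibitem[Huber(1964)]{huber} Huber, P. J. (1964). Robust estimation of a
location parameter. \emph{Ann. Math. Statist.} 35, 73--101.
\bibitem[Kolmogorov and Rozanov(1960)]{kr} Kolmogorov, A. N. and Rozanov,
Yu. A. (1960). On strong mixing conditions for stationary Gaussian processes.
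\emph{Theory Probab. Appl.} 5, 204--208.
\bibitem[Mykland and Zhang(2016)]{mykland} Mykland, P. A. and Zhang, L. (2016).
Between data cleaning and inference: pre-averaging and robust estimators of the
efficient price. \emph{J. Econometrics} 194, 242--262.
\bibitem[Perry et~al.(2018)]{perry} Perry, A., Wein, A. S., Bandeira, A. S. and
Moitra, A. (2018). Optimality and sub-optimality of PCA I: spiked random matrix
models. \emph{Ann. Statist.} 46, 2416--2451.
\bibitem[Pillai(2026)]{pillai} Pillai, N. S. (2026). Microergodicity implies
orthogonality of Mat\'ern fields on bounded domains in $\R^4$.
arXiv:2603.23959.
\bibitem[Qaqish et~al.(2026)]{qbl} Qaqish, A., Banerjee, S. and Li, D. (2026).
Sharp asymptotic theory of maximum likelihood estimation for Gaussian processes
with a Mat\'ern kernel. arXiv:2611.29841.
\bibitem[Simas and Wallin(2026)]{simas} Simas, A. B. and Wallin, J. (2026).
Local asymptotic normality for spectral-tail likelihoods under fixed-domain
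sampling. arXiv:2610.09105.
\bibitem[Stam(1959)]{stam} Stam, A. J. (1959). Some inequalities satisfied by
the quantities of information of Fisher and Shannon. \emph{Inform. Control} 2,
101--112.
\bibitem[Stein(1993)]{stein} Stein, E. M. (1993). \emph{Harmonic Analysis}.
Princeton University Press.
\bibitem[Stone(1975)]{stone} Stone, C. J. (1975). Adaptive maximum likelihood
estimators of a location parameter. \emph{Ann. Statist.} 3, 267--284.
\bibitem[Szymanski and Takabatake(2023)]{szymanski} Szymanski, G. and
Takabatake, T. (2023). Asymptotic efficiency for fractional Brownian motion with
general noise. arXiv:2311.18669.
\bibitem[Tang et~al.(2021)]{tang} Tang, W., Zhang, L. and Banerjee, S. (2021).
On identifiability and consistency of the nugget in Gaussian spatial process
models. \emph{J. R. Stat. Soc. B} 83, 1044--1070.
\bibitem[van der Vaart and Wellner(1996)]{vw} van der Vaart, A. W. and Wellner,
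J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.
\bibitem[Widom(1963)]{widom} Widom, H. (1963). Asymptotic behavior of the
eigenvalues of certain integral equations. \emph{Trans. Amer. Math. Soc.} 109,
278--295.
\bibitem[Zhang(2004)]{zhang} Zhang, H. (2004). Inconsistent estimation and
asymptotically equal interpolations in model-based geostatistics. \emph{J.
Amer. Statist. Assoc.} 99, 250--261.
\end{thebibliography}

\appendix
\section*{Appendix}
Appendix~\ref{app:lem} states the lemmas, Appendix~\ref{app:main} deduces the
theorems from them, and Appendix~\ref{app:pf} proves the lemmas.

\section{Lemmas}\label{app:lem}

\subsection{Notation for the proofs}

Uniform statements are proved along arbitrary sequences of parameters and error
laws. We may therefore pass to subsequences on which bounded quantities
converge. Constants $c,C$ are uniform on compact parameter sets. We write
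$X\lesssim X'$ if $X\le(\log n)^CX'$ for large $n$. An event is
\emph{overwhelming} if its complement has probability $O(n^{-A})$ for every $A$.

Put $R_\nu=n^{1/(2\nu+d)}$, $R=R_n$ and $m_0=m_{a_0}$, and set $b_n=1$ if
$d\le3$. We also write $F$ for the vector $(F(x_j))_j$. With
$e_\xi=(e^{i\xi\cdot x_j})_j$ and $f=f_\theta$, define for even real $\chi$
\[
 \sS[\chi]=\int\chi(\xi)e_\xi e_\xi^*\db\xi,\qquad
 \B(\chi)=\sC^{-1/2}\sS[\chi f]\sC^{-1/2},\qquad \Pi=\B(1)=I-t\sC^{-1}.
\]
Put $\Phi(X)=\log\det(I+X)$, and let $\|\cdot\|_1$ be the trace norm. At
$\theta_0$ we have $[J_n]_{ij}=\frac12\tr\B(g_i)\B(g_j)$, where
\[
 g_u=\frac1{r_n},\qquad g_v=\frac{G_n}{r_n},\qquad
 g_a=-\frac{\beta_0}{b_nm_0},\qquad G_n=2\log R-\log m_0 .
\]
The index $i$ takes the value $a$ only when $d\ge4$.

For large fixed $A$, frequencies $|\xi|>n^A$ contribute $O(n^{-10})$ in trace
norm to $\sS$ and to any fixed number of its parameter derivatives. Such terms
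are negligible throughout. Pointwise comparisons of spectral densities are
therefore claimed only for $|\xi|\le n^A$.

\subsection{Probabilistic and spectral foundations}

\begin{lemma}[Quadratic forms]\label{lem:quad}
Let $Z=(Z_j)$ consist of independent centered vectors of bounded dimension, with
$|Z_j|^4$ uniformly integrable, and let $H$ be symmetric. Then
$\Var(Z^\top HZ)\le C\|H\|_\Fr^2$. If $\|H\|_\Fr=O(1)$ and $\|H\|_\op\to0$, the
centered form is at distance $o(1)$ from the centered normal law with the same
variance.
\end{lemma}

\begin{lemma}[Spectral bounds]\label{lem:spec}
For arbitrary sites in $D$, put $w(\xi)=f(\xi)e_\xi^*\sC^{-1}e_\xi$.
\begin{enumerate}
\item Uniformly in $n$, $\eta\in\R$ and $t>0$, we have $w\le\min\{C,nf/t\}$, and
$w\le|D|+o(1)$ as $|\xi|\to\infty$. Moreover,
\[
 \|\B(\chi)\|_\op\le\sup|\chi|,\qquad \|\B(\chi)\|_1\le\int|\chi|w\db\xi,\qquad
 \|\B(\chi)\|_\Fr^2\le\int\chi^2w\db\xi .
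\]
\item If $0\le f_1\le f_2$ and $f_2\asymp f$, then, with the same uniformity,
\[
 0\le\Phi(\sS[f_2]/t)-\Phi(\sS[f_1]/t)\le C\int_{f_1\ne f_2}\log(1+nf/t)\,d\xi .
\]
\item At $\theta_0$, for $t$ in a compact set,
$\tr\Pi\le\Phi(\sS/t)\le CR^d$, $\int G_n^{2j}w\le C_jR^d$ and
$\int m_0^{-2}w\le Cb_n^2$. If $d\ge4$, then $\int m_0^{-4}w=o(b_n^2)$. Also
$\|\B(g_i)\|_\op\to0$.
\item In the same setting, $A=\sC^{-1/2}\B(g_i)\sC^{-1/2}$ satisfies
$\sum_jA_{jj}^2/\Pi_{jj}\le C$ and $\sum_jA_{jj}^2\to0$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Random designs]\label{lem:iid}
For iid sites with law $\mu$ on $D$, the convergence in
Assumption~\ref{a:den} holds almost surely, with $p$ the density of the
absolutely continuous part of $\mu$.
\end{lemma}

\begin{lemma}[Trace limit]\label{lem:szego}
Under Assumption~\ref{a:den}, let $\rho$ be an intermediate scale and let the
nugget be $t=\tau n\rho^{-2\beta}$. For even
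$\chi\in C_c^\infty(\R^d\setminus\{0\})$, uniformly for $(\theta,\tau)$ in
compact sets,
\[
 \rho^{-d}\|\B\{\chi(\cdot/\rho)\}\|_\Fr^2\longrightarrow
 \iint\chi(z)^2\Pi_\tau(x,z)^2\db z\,dx .
\]
\end{lemma}

\begin{lemma}[Information inequality]\label{lem:stam}
Let $\I(P)<\infty$. For arbitrary sites in $D$, the Fisher information of the
true law of $Y$ at $\theta_0$, in the coordinates $h$, is at most
$J_n(\theta_0,t_*)+o(1)I$, uniformly for $\theta_0$ in compact sets.
\end{lemma}

\subsection{Local statistics}\label{sec:local}

We now define the statistics behind Theorem~\ref{thm:adapt}, under
Assumption~\ref{a:den}. Let $\nu_+$ exceed every smoothness in $\mathcal R$, and
fix an integer $L\ge\nu_++d/2+1$. ``Polynomial'' means a polynomial on $\R^d$ of
degree at most $L$. The construction depends on a large integer $\kappa$, the
\emph{level}. Constants may depend on $\kappa$ unless stated otherwise.

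\step{The errors.} Put $\omega=2^{-\kappa}$. Add independent
$\N(0,\kappa^{-2})$ variables to the data, obtaining
$Y_j'=F(x_j)+\eps_j'$. Let $\mathcal P_\kappa$ be the set of laws $P$ with
$|\E e^{i\omega\eps'}|\ge1/2$. Every $P$ lies in $\mathcal P_\kappa$ for all
large $\kappa$. Our statistics do not change when a constant is added to the
data. We may thus translate $P\in\mathcal P_\kappa$ so that
$\E e^{i\omega\eps'}$ is real and at least $1/2$.

Let $Q$ be the density of $\omega\eps'$ modulo $2\pi$, with Fourier coefficients
$Q_l=\E e^{il\omega\eps'}$. The set $\mathcal Q$ of all such $Q$ is convex. Its
members satisfy $Q\ge c$ and $|Q_l|\le e^{-cl^2}$, and it is compact in the $L^2$
norm $\|\cdot\|$.

\step{The sites.} For an intermediate scale $\rho$, put $N=n\rho^{-d}$ and
$B_x=\{j:|x_j-x|\le\kappa/\rho\}$. Let $\avg$ denote the mean over $B_x$, and put
$U_\kappa=\{1/\kappa\le p\le\kappa\}$. Let $\G$ be the set of $x\in U_\kappa$
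such that, for every nonzero polynomial $\pi$,
\[
 \frac12\le
 \frac{\sum_{j\in B_x}\pi\{\rho(x_j-x)\}^2}{Np(x)\int_{|y|\le\kappa}\pi(y)^2dy}
 \le2 .
\]
Assumption~\ref{a:den} gives $|U_\kappa\setminus\G|\to0$. On $\G$ we have
$\#B_x\asymp N$.

A \emph{filter} is a function $k=(-\triangle)^Lk_1$, where
$k_1\in C_c^\infty(\R^d)$ is real and even. If $k$ is supported in
$|y|<\kappa$ and $x\in\G$, let $(b_j(x))_{j\in B_x}$ be the least squares
residual of $(k\{\rho(x_j-x)\})_{j\in B_x}$ on polynomials, divided by $Np(x)$.
These weights annihilate polynomials, and $|b_j(x)|\le C/N$.

\step{The statistics.} Let $\widehat\pi_x$ maximize
$\avg\cos\omega\{Y_j'-\pi(x_j)\}$ over polynomials whose oscillation on the ball
$\{|y-x|\le\kappa/\rho\}$ is at most $1/\omega$. Put
$\widehat\eps_{xj}=Y_j'-\widehat\pi_x(x_j)$. Ties are broken so that, modulo
$2\pi/\omega$, these residuals depend only on the differences of the $Y_j'$
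modulo $2\pi/\omega$.

A triple $(U,k,\psi)$ is \emph{admissible} if $U\subset U_\kappa$, $k$ is a
filter supported in $|y|<\kappa$, and $\psi$ is a real trigonometric polynomial
with period $2\pi/\omega$. With $\gamma=\E\psi'(\eps')$, its \emph{energy} $T$
and \emph{oracle energy} $T^0$ are
\[
 T=\int_{\G\cap U}\Bigl\{\sum_jb_j(x)\psi(\widehat\eps_{xj})\Bigr\}^2dx,\qquad
 T^0=\int_{\G\cap U}W_x^2\,dx,\quad
 W_x=\sum_jb_j(x)\{\gamma F(x_j)+\psi(\eps_j')\}.
\]
Also put
$\widehat Q_l=|\G|^{-1}\int_\G\avg e^{il\omega\widehat\eps_{xj}}\,dx$ for
$1\le l\le\log n$. The laws of all these variables depend only on $(\theta,Q)$.

\begin{lemma}[Decay of correlations]\label{lem:mix}
Let $\Psi_x$ be a square integrable function of $(\eps_j')_{j\in B_x}$ and of
$(F(x_j))_{j\in B_x}$ modulo polynomials. Let $\Psi_y$ be such a function for
$B_y$. Their correlation is at most $C(1+\rho|x-y|)^{-d-1}$ in absolute value.
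\end{lemma}

For a directional derivative $\partial$ in $\theta$, put
$\|\partial\|=\|\B(\partial\log f)\|_\Fr$, computed with nugget $\kappa^{-2}$.

\begin{lemma}[Linearization]\label{lem:lin}
Let $\rho\le CR_\nu$ be an intermediate scale. Uniformly in $\theta$ and in
$Q,Q'\in\mathcal Q$:
\begin{enumerate}
\item $|\E(T-T^0)|\lesssim\rho^{-3\nu}$ and
$\sd(T-T^0)\lesssim\rho^{-3\nu-d/2}$;
\item $|\partial\,\E(T-T^0)|\lesssim\rho^{-3\nu-d/2}\|\partial\|$;
\item $|\E_{\theta,Q}T-\E_{\theta,Q'}T|\lesssim\rho^{-3\nu-d/2}\sqrt n\,\|Q-Q'\|$;
\item if $\rho\asymp R_\nu$, then $\sd(\widehat Q_l)\lesssim n^{-1/2}$,
$|\partial\,\E\widehat Q_l|\lesssim n^{-1/2}\|\partial\|$, and
\[
 |\E_{\theta,Q}\widehat Q_l-\E_{\theta,Q'}\widehat Q_l-(Q_l-Q_l')|
 \lesssim\rho^{-\nu}\|Q-Q'\|.
\]
\end{enumerate}
\end{lemma}

At scale $\rho$ we use the coordinates
$\vartheta=(\eta-2\nu\log\rho,\ \nu,\ a\rho^{-2})$ and put
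$\lambda=\rho^{2\beta}/n$.

\begin{lemma}[Oracle energies]\label{lem:oracle}
Let $\rho\le CR_\nu$ be an intermediate scale. Write $F=\sS^{1/2}Z$ with $Z$
standard normal. As a quadratic form in $Z$ and the centered $\psi(\eps_j')$,
$T^0$ is nonnegative, with operator norm $O(\rho^{-2\nu-d})$ and trace
$O(\rho^{-2\nu})$. For admissible triples indexed by $\iota,\iota'$, up to
uniform errors $o(1)$,
\begin{align*}
 \rho^{2\nu}\,\E T_\iota^0
 &=\int_{U_\iota}\!\int\widehat k_\iota^2
   \Bigl\{\gamma_\iota^2\phi+\frac{\lambda\Var\psi_\iota(\eps')}{p}\Bigr\}\db z\,dx,\\
 \rho^{2\nu}\,\partial_\vartheta\E T_\iota^0
 &=H_\iota:=\gamma_\iota^2|U_\iota|\int\widehat k_\iota^2\,\phi\,g^\top\db z,\\
 \rho^{4\nu+d}\Cov(T_\iota^0,T_{\iota'}^0)
 &=\Omega_{\iota\iota'}:=2\int_{U_\iota\cap U_{\iota'}}\!\int
  \widehat k_\iota^2\,\widehat k_{\iota'}^2
  \Bigl\{\gamma_\iota\gamma_{\iota'}\phi+
  \frac{\lambda\Cov(\psi_\iota(\eps'),\psi_{\iota'}(\eps'))}{p}\Bigr\}^2\db z\,dx .
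\end{align*}
If $T_{\iota'}^0$ is formed at scale $y\rho$, with $y>0$ fixed, the last formula
holds with $\widehat k_{\iota'}(z/y)$.
\end{lemma}

\section{Proofs of the main-body theorems and corollary}\label{app:main}

\subsection{Proof of Theorem~\ref{thm:mle}}

Steps 1--4 prove (i), and Step 5 proves (ii).

\step{1. Consistency of the nugget.} For a candidate $(\theta,t)$, put
$\Sigma=\sS/t$, so that $\Pi=\Sigma(I+\Sigma)^{-1}$. Define
\[
 \mathcal E(\Sigma)=Y^\top(I+\Sigma)^{-1}Y-|\eps|^2
 =F^\top(I-\Pi)F+2F^\top(I-\Pi)\eps-\eps^\top\Pi\eps .
\]
Then $-2\ell_n=n\log t+|\eps|^2/t+\Phi(\Sigma)+\mathcal E(\Sigma)/t$, and
$\mathcal E$ is decreasing in the Loewner order. Its mean is
$\tr\sS_0(I-\Pi)-t_0\tr\Pi$, which vanishes at the truth. If
$\sS_0\preceq A\Sigma$, Lemma~\ref{lem:quad} gives
$|\E\mathcal E|+\Var\mathcal E\le C_A\tr\Pi$. By Assumption~\ref{a:nd},
Lemma~\ref{lem:spec} and the inequality $-\log(1-x)\ge x+x^2/2$,
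\begin{equation}\label{eq:count}
 cR_\nu^d\le\tfrac12\tr\Pi^2\le\Phi-\tr\Pi,\qquad
 cR_\nu^d\le\tr\Pi\le\Phi\le CR_\nu^d .
\end{equation}
Let $s^2=|\eps|^2/n=t_0+O_P(n^{-1/2})$. Comparing the MLE with the truth gives,
with probability tending to one,
\begin{equation}\label{eq:basic}
 cn(\widehat t-s^2)^2+\Phi(\widehat\Sigma)+\mathcal E(\widehat\Sigma)/\widehat t
 \le C_0R^d .
\end{equation}
Every candidate $\Sigma$ is dominated by
$\overline\Sigma=\sS[Cm_1^{-\beta_-}]$, where $\beta_-$ is the smallest $\beta$ in
$\Theta$. Hence
$\mathcal E(\widehat\Sigma)\ge\mathcal E(\overline\Sigma)=o_P(n)$, and
$\widehat t-t_0=o_P(1)$.

\step{2. The smoothness to within $M/\log n$.} First consider candidates with
$\nu\le\nu_0-M/\log n$ and $|t-t_0|\le\delta$. Cover them by $O_\delta(\log n)$
cells, with side $\delta/\log n$ in $\nu$ and $\delta$ in the other coordinates.
Each cell has a Mat\'ern matrix $\Sigma^+$, with smoothness in the cell, such
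that $e^{-C\delta}\Sigma^+\preceq\Sigma\preceq\Sigma^+$ throughout the cell. By
Chebyshev's inequality,
$\mathcal E(\Sigma^+)\ge-t_0\tr\Pi^+-\delta R_\nu^d$ holds in all cells with
probability $1-O_\delta(R^{-d}\log n)$. On that event \eqref{eq:count} gives
\[
 \Phi(\Sigma)+\mathcal E(\Sigma)/t\ge\Phi(\Sigma^+)-\tr\Pi^+-C\delta R_\nu^d
 \ge(c-C\delta)R_\nu^d .
\]
Since $R_\nu^d\ge e^{cM}R^d$, this contradicts \eqref{eq:basic} for small
$\delta$ and large $M$.

Next let $\nu\ge\nu_1=\nu_0+M/\log n$. Then $\Sigma\preceq\Sigma_1=\sS[f_1]$,
where $f_1=Cm_1^{-\nu_1-d/2}$. For large $n$ we have
$f_{\theta_0}\ge ce^{M/\beta_0}f_1$ on $|\xi|\ge\delta R_{\nu_1}$. By
Lemma~\ref{lem:spec}(i),
\[
 \tr\sS_0(I-\Pi_1)\ge ce^{M/\beta_0}\bigl(\tr\Pi_1-C\delta^dR_{\nu_1}^d\bigr).
\]
Also $R_{\nu_1}^d/R^d\to e^{-dM/(2\beta_0^2)}$. For small $\delta$ it follows
that $\E\mathcal E(\Sigma_1)\ge(ce^{M\nu_0/\beta_0^2}-C)R^d$, with $c,C$
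independent of $M$. The variance is $O_M(R^d)$. As
$\mathcal E(\Sigma)\ge\mathcal E(\Sigma_1)$, this again contradicts
\eqref{eq:basic} for large $M$.

\step{3. Tightness.} With probability tending to one, the MLE thus lies in a
fixed box $\mathcal Y$ in the coordinates $y=(u,v\log n,a,t)$. On this box
\[
 f_\theta/f_{\theta_0}=e^{u+vG_n}(m_0/m_a)^\beta
\]
is bounded above and below and has bounded $y$-derivatives. Hence
$\sM=\sC_0^{-1/2}\sC\sC_0^{-1/2}\asymp I$, and its $y$-derivatives have bounded
operator norm. Put $\bar h=(h_n(\theta),\sqrt n(t-t_0))$ and
$\sM_i=\partial_{\bar h_i}\sM$. By Lemma~\ref{lem:spec}, $\sM_i$ and its
$y$-derivatives have Frobenius norm $O(1)$ and operator norm $o(1)$. If
$d\le3$, the matrices $\partial_a\sM$ and $\partial_a\sM_i$, and their
$y$-derivatives, have Frobenius norms $O(1)$ and $o(1)$ respectively.

Put $X=\sC_0^{-1/2}Y$ and $\mathsf Q(A)=X^\top AX-\tr A$. Then
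\[
 \ell_n(y)-\ell_n(y_0)=-\mathcal D(y)-\tfrac12\mathsf Q(\sM^{-1}-I),\qquad
 \mathcal D=\tfrac12(\log\det\sM+\tr\sM^{-1}-n)\asymp\|\sM-I\|_\Fr^2 .
\]
The $\bar h_i$-derivative of the random term is
$Z_i(y)=\frac12\mathsf Q(\sM^{-1}\sM_i\sM^{-1})$. By Lemma~\ref{lem:quad}, its
$y$-derivatives of order at most four are bounded in $L^2$. The Sobolev embedding
$H^3(\mathcal Y)\subset C(\mathcal Y)$ then shows that $Z_i$ and $\nabla_yZ_i$ are
$O_P(1)$ uniformly on $\mathcal Y$. If $d\le3$, the same argument shows that the
$a$-derivative of the random term is uniformly $O_P(1)$, and that
$\partial_aZ_i$ is uniformly $o_P(1)$. The random term is therefore
$O_P(1+|\bar h|)$, uniformly.

For the deterministic term, expand
\[
 \frac{f_\theta}{f_{\theta_0}}-1=e^u-1+e^u\Bigl\{vG_n-\frac{\beta_0(a-a_0)}{m_0}\Bigr\}
 +O\Bigl\{v^2G_n^2+\frac{|v|\log n}{m_0}+\frac{(a-a_0)^2}{m_0^2}\Bigr\}.
\]
By Lemma~\ref{lem:spec}(iii), $\sM-I=\sum_i\bar h_i'\,\sM_i(y_0)$ up to a
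Frobenius error $o(|\bar h|)+O(1)$, where $|\bar h'|\asymp|\bar h|$. The nugget
tangent is $\sM_t=(I-\Pi_0)/(t_0\sqrt n)$, and $\|\B(g_i)\|_1\le CR^{d/2}=o(\sqrt n)$.
Hence
\[
 \bar J_n:=\bigl[\tfrac12\tr\sM_i(y_0)\sM_j(y_0)\bigr]_{ij}
 =\diag\{J_n,(2t_0^2)^{-1}\}+o(1).
\]
Thus $\mathcal D\ge c|\bar h|^2-C$, and $\bar h=O_P(1)$ at the MLE.

\step{4. Normal approximation.} Let $\bar h$ range over a bounded set, with $a$
free if $d\le3$. Step 3 gives $Z_i(y)=Z_i(y_0)+o_P(1)$, $\|\sM-I\|_\Fr=O(1)$ and
$\|\sM_i-\sM_i(y_0)\|_\Fr=o(1)$. Since $\|\sM_i\|_\op\to0$,
\[
 \partial_{\bar h_i}\mathcal D=\tfrac12\tr\{\sM^{-1}(\sM-I)\sM^{-1}\sM_i\}
 =\tfrac12\tr\{(\sM-I)\sM_i(y_0)\}+o(1)=(\bar J_n\bar h)_i+o(1).
\]
For $d\le3$, the last equality discards the value of $\sM-I$ at $\bar h=0$.
Truncating in frequency shows that this matrix is within $\delta$, in Frobenius
norm, of one with trace norm at most $C_\delta$. Its contribution is therefore
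$o(1)$. Integrating in $\bar h$ gives, with $a$ omitted if $d\ge4$,
\[
 \ell_n(\bar h,a)-\ell_n(0,a)=Z(y_0)^\top\bar h-\tfrac12\bar h^\top\bar J_n\bar h+o_P(1).
\]
By Assumption~\ref{a:par}, the point $\bar h=\bar J_n^{-1}Z(y_0)$ is feasible with
probability tending to one. If $d\le3$, it is feasible with some
$a=\widehat a+o_P(1)$, and this changes $\ell_n(0,a)$ by $o_P(1)$ because
$\partial_a\ell_n(0,a)$ is uniformly $O_P(1)$. Comparing this point with the MLE
shows that the MLE has $\bar h=\bar J_n^{-1}Z(y_0)+o_P(1)$.

By Lemma~\ref{lem:quad}, $Z(y_0)$ is asymptotically normal. Its covariance is
\[
 \Cov(Z_i,Z_k)=[\bar J_n]_{ik}+\tfrac14(\E\eps_1^4-3t_0^2)\sum_j(A_i)_{jj}(A_k)_{jj},
 \qquad A_i=\sC_0^{-1/2}\sM_i(y_0)\sC_0^{-1/2}.
\]
By Lemma~\ref{lem:spec}(iv), the sum tends to zero unless $i=k=t$. In that case
it tends to $t_0^{-4}$, because $\tr\Pi_0=o(n)$. This proves (i).

\step{5. The limit of $J_n$.} For $i=u,v$, and for $i=a$ if $d>4$, the function
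$r_ng_i(Rz)$ converges to the corresponding component of $g(z)$ in
$L^2(\min\{1,|z|^{-2\beta}\}dz)$. By Lemma~\ref{lem:spec}(i), we may approximate
it in this norm by functions in $C_c^\infty(\R^d\setminus\{0\})$.
Lemma~\ref{lem:szego} with $\rho=R$ and polarization then give \eqref{eq:J}. The
limit is positive definite, since the components of $g$ are linearly
independent.

Let $d=4$. The part of $g_a$ on $|\xi|>R$ gives a matrix of Frobenius norm
$O(1/b_n)$, and the rest one of trace norm $O(R^2/b_n)$. The approximations of
$g_u$ and $g_v$ just used give operator norms $O(R^{-2})$. Hence the cross terms
tend to zero. Next, Lemma~\ref{lem:spec}(i) gives
\[
 \|\B(m_0^{-1})\|_\Fr^2\le\{|D|+o(1)\}\frac{\log R}{8\pi^2}.
\]
For a lower bound, take a smooth even $\chi$ with $0\le\chi\le|z|^{-2}$,
supported in $1<|z|<2$. The product of two positive semidefinite matrices has
nonnegative trace. Summing over powers of two $\rho\in[R^\delta,R^{1-\delta}]$, we
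get
\[
 \|\B(m_0^{-1})\|_\Fr^2\ge\{1-o(1)\}\sum_\rho\rho^{-4}\|\B\{\chi(\cdot/\rho)\}\|_\Fr^2 .
\]
Each term decreases when the nugget is raised to $\tau n\rho^{-2\beta}$, and
Lemma~\ref{lem:szego} then applies to it. Let $\tau,\delta\downarrow0$ and
$\chi\uparrow|z|^{-2}$ on $1<|z|<2$. The lower bound becomes
$\{|\{p>0\}|-o(1)\}\log R/(8\pi^2)$. Multiplying both bounds by
$\beta^2/(2\log n)$ proves (ii). \qed

\subsection{Proof of Theorem~\ref{thm:adapt}}

Enumerate all triples $(U,k,\psi)$ of the following form. The set $U$ is the
intersection of a dyadic cube with some $\{1/j\le p\le j\}$. The filter is
$k=(-\triangle)^Lk_1$, with $k_1$ in a countable family that is dense in the real
even Schwartz functions. The function $\psi$ has rational coefficients and dyadic
rational frequencies.

At level $\kappa$ we use those of the first $\kappa$ triples that are
admissible. We add the three triples
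$(U_\kappa,k_0(s\,\cdot),\omega^{-1}\sin(\omega\,\cdot))$, $s=1,2,4$, where
$k_0\ne0$ is a fixed radial filter supported in the unit ball. The one with $s=1$
is called \emph{basic}. These three have $\gamma\in[1/2,1]$. Their rows in the
matrix $H$ of Lemma~\ref{lem:oracle} are proportional to
$(c_1,\,c_2-2c_1\log s,\,-c_3s^{-2})$ with $c_1,c_3>0$, so $H$ has rank three.

In Steps 1--3 and 5, $\kappa$ is fixed and all statements are uniform over
$\mathcal R\times\mathcal P_\kappa$.

\step{1. Choosing the scale.} Let $T$ be the basic energy at scale
$\rho_0=n^{1/(4\nu_++2d)}$, where $\lambda\to0$. Lemmas~\ref{lem:lin}(i)
and~\ref{lem:oracle} give
\[
 \rho_0^{2\nu_0}\,T/|U_\kappa|=\gamma^2\int\widehat k_0^2\phi\db z+o_P(1).
\]
Put $\bar\nu=-\log(T/|U_\kappa|)/(2\log\rho_0)$. Then $\log(R_{\bar\nu}/R)$ equals
a deterministic quantity, bounded independently of $\kappa$, plus $o_P(1)$. Take
$\rho=2^{\lfloor\log_2R_{\bar\nu}+\upsilon\rfloor}$, where $\upsilon$ is an
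independent uniform variable on $[0,1]$. With probability tending to one, $\rho$
equals a function of $\upsilon$ alone. Conditioning on $\upsilon$, we may treat
$\rho$ as deterministic, with $C_*^{-1}\le\rho/R\le C_*$ for a known constant
$C_*$ independent of $\kappa$.

\step{2. A preliminary estimate of $(\theta,Q)$.} Now let $T$ be the vector of
energies at scale $\rho$. Put
$\mathcal R_\rho=\{\theta\in\mathcal R:C_*^{-1}\le\rho/R_\nu\le C_*\}$. For
$\theta\in\mathcal R_\rho$, the difference $\delta=\vartheta-\vartheta_0$ has
$\delta_1=O(1)$, $\delta_2=O(1/\log n)$ and $\delta_3=O(\rho^{-2})$. Move from
$\vartheta_0$ to $\vartheta$ along two segments, changing $\vartheta_1$ first and
then the other coordinates. On both, Lemma~\ref{lem:spec}(iii) gives
$\|\partial\|\lesssim1+\rho^{d/2}|\delta|$. By Lemmas~\ref{lem:lin}(ii)
and~\ref{lem:oracle}, with $H$ evaluated at the truth,
\begin{equation}\label{eq:mean}
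 \rho^{2\nu_0}(\E_{\theta,Q}T-\E_{\theta_0,Q}T)
 =H\,(e^{\delta_1}-1,\ e^{\delta_1}\delta_2,\ e^{\delta_1}\delta_3)^\top
 +o(|\delta|+\rho^{-d/2}).
\end{equation}

Let $(\widetilde\theta,\widetilde Q)$ minimize $|T-\E_{\theta,Q'}T|$ over
$\mathcal R_\rho\times\mathcal Q$, subject to
\[
 \max_{l\le\log n}|\widehat Q_l-\E_{\theta,Q'}\widehat Q_l|\le n^{-1/2}(\log n)^A .
\]
For large fixed $A$, Lemma~\ref{lem:lin}(iv) shows that the truth is feasible
with probability tending to one. Fourier coefficients with $l>\log n$ are
negligible. On that event the same lemma therefore gives
\begin{equation}\label{eq:Q}
 \|\widetilde Q-Q\|\lesssim n^{-1/2}(1+\rho^{d/2}|\widetilde\delta|).
\end{equation}
By Lemma~\ref{lem:lin}(iii), \eqref{eq:mean} then remains true at
$\widetilde\theta$ with $\E_{\widetilde\theta,\widetilde Q}T$ in place of
$\E_{\widetilde\theta,Q}T$. Minimality gives
\[
 |\E_{\widetilde\theta,\widetilde Q}T-\E_{\theta_0,Q}T|\le2|T-\E_{\theta_0,Q}T|
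 =O_P(\rho^{-2\nu_0-d/2}).
\]
Since $H$ has rank three, $\widetilde\delta=O_P(\rho^{-d/2})$.

\step{3. One weighted step.} Put $\Omega_\kappa=\Omega+I/\kappa$ and
$\Gamma=(H^\top\Omega_\kappa^{-1}H)^{-1}H^\top\Omega_\kappa^{-1}$. This matrix is
continuous in $(\eta,\nu,\lambda,Q)$, so its value $\widetilde\Gamma$ at
$(\widetilde\theta,\widetilde Q)$ is consistent. Define
\[
 \vartheta^*=\widetilde\vartheta+\rho^{2\widetilde\nu}\,\widetilde\Gamma\,
 (T-\E_{\widetilde\theta,\widetilde Q}T).
\]
Since $\Gamma H=I$, Step 2 and Lemma~\ref{lem:lin}(i) give
\[
 \rho^{d/2}(\vartheta^*-\vartheta_0)=\rho^{2\nu_0+d/2}\,\Gamma(T^0-\E T^0)+o_P(1).
\]
By Lemmas~\ref{lem:quad} and~\ref{lem:oracle}, this is asymptotically
$\N(0,V_\kappa)$ with $V_\kappa=\Gamma\Omega\Gamma^\top$.

\step{4. The covariance as $\kappa\to\infty$.} Fix $P$. Let $e\in\R^3$, with
$e_3=0$ if $d\le4$. By the definition of $\Gamma$,
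\begin{equation}\label{eq:sandwich}
 \min_{H^\top c=e}c^\top\Omega c\le e^\top V_\kappa e
 \le\min_{H^\top c=e}\{c^\top\Omega c+|c|^2/\kappa\}.
\end{equation}
Put $A_c(x,z)=\sum_\iota c_\iota\gamma_\iota^2\mathbf 1_{U_\iota}(x)\widehat k_\iota(z)^2$,
so that $H^\top c=\iint A_c\phi g\db z\,dx$. For functions even in $z$ and for
$\tau>0$, define the Hilbert norm
\[
 \|A\|_\tau^2=2\int_{p>0}\!\int A^2(\phi+\lambda\tau/p)^2\db z\,dx .
\]
The span of the functions $\mathbf 1_U\widehat k^2$ from our list is dense for
this norm. Indeed, each even function in $C_c^\infty(\R^d\setminus\{0\})$ is a
difference of squares of such functions, and each such square is a limit of
functions $\widehat k^2$. Over this span,
\begin{equation}\label{eq:hilbert}
 \inf\Bigl\{\|A\|_\tau^2:\iint A\phi g\db z\,dx=e\Bigr\}
 =e^\top J(\theta_0,\lambda\tau)^{-1}e .
\end{equation}
To see this, note that the constraints are represented by the components of
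$\frac12\phi g(\phi+\lambda\tau/p)^{-2}$, whose Gram matrix is \eqref{eq:J}. For
$d\le4$ the third component has infinite norm. The third functional is then
unbounded, so its kernel is dense and the constraint $e_3=0$ does not change the
infimum.

For the lower bound we may assume $t_*>0$. Since
$\gamma_\iota=-\E\{\psi_\iota(\eps')q'(\eps)/q(\eps)\}$, the covariance matrix of
the $\psi_\iota(\eps')$ dominates $t_*\gamma\gamma^\top$. The Schur product
theorem gives $c^\top\Omega c\ge\|A_c\|_{t_*}^2$. Hence
$e^\top V_\kappa e\ge e^\top J(\theta_0,\lambda t_*)^{-1}e$.

For the upper bound, let $\tau>t_*$. Periodize a nearly optimal function in
\eqref{eq:huber} with a long period, and take Fej\'er means. This gives a
trigonometric polynomial $\psi$ with dyadic frequencies and
$\Var\psi(\eps)<\tau\{\E\psi'(\eps)\}^2$. Its translates form a compact set in
$C^1$. Thus, whichever translation of $P$ is made at level $\kappa$, for large
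$\kappa$ one of finitely many fixed functions in our list has $|\gamma|\ge c$ and
$\Var\psi(\eps')\le\tau\gamma^2$. If $c$ is supported on triples with that
function, then $c^\top\Omega c\le\|A_c\|_\tau^2$. Take for $A_c$ a near minimizer
in \eqref{eq:hilbert}. Then $|c|$ is bounded in $\kappa$, and
\eqref{eq:sandwich} gives
$\limsup_\kappa e^\top V_\kappa e\le e^\top J(\theta_0,\lambda\tau)^{-1}e$. A small
correction of $A_c$ serves for all nearby $(\theta_0,\lambda)$, so this bound is
uniform by compactness.

Letting $\tau\downarrow t_*$ shows that
$V_\kappa\to J(\theta_0,\lambda t_*)^{-1}$, on the first two coordinates if
$d\le4$. The substitution $z\mapsto(R/\rho)z$ in \eqref{eq:J} shows that in the
coordinates $h$ this limit is $J(\theta_0,t_*)^{-1}$.

\step{5. The range when $d=4$.} For $s\in[\rho^{1/\kappa},\rho^{1-1/\kappa}]$, let
$T_s$ be the basic energy at scale $s$. By Lemma~\ref{lem:oracle},
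\[
 D_s:=\partial_a\E T_s^0\sim-\beta\gamma^2e^\eta|U_\kappa|\,c_0\,s^{-2\nu-2},
 \qquad c_0=\int\widehat k_0^2|z|^{-2\beta-2}\db z .
\]
Write $\langle\cdot\rangle$ for the average over these $s$ with respect to
$ds/s$, and $\widetilde D_s$ for $D_s$ at $(\widetilde\theta,\widetilde Q)$.
Replace the range estimate by
\[
 a^*=\widetilde a+\bigl\langle(T_s-\E_{\widetilde\theta,\widetilde Q}T_s)/\widetilde D_s\bigr\rangle .
\]
By Step 2 and \eqref{eq:Q}, with probability tending to one,
$\sqrt n\|\widetilde Q-Q\|\lesssim1$ and $\|\partial\|\lesssim1$ between
$\theta_0$ and $\widetilde\theta$. The standard deviation in
Lemma~\ref{lem:lin}(i) and the errors in parts (ii) and (iii), divided by
$|D_s|$, are thus $\lesssim s^{-\nu}$. Taylor expansion of $f_\theta$ gives
\[
 (\E_{\theta_0,Q}T_s^0-\E_{\widetilde\theta,Q}T_s^0)/D_s
 =a_0-\widetilde a+O_P(s^{-2}+s^2\rho^{-2}\log n),
\]
and likewise $\widetilde D_s/D_s=1+O_P(n^{-c})$. Therefore
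\[
 a^*-a_0=\langle X_s\rangle+O_P(n^{-c}),\qquad X_s=(T_s^0-\E T_s^0)/D_s .
\]
Here $s^{2\beta}/n\le n^{-c}$. By Lemma~\ref{lem:mix}, the errors $\eps_j'$ may be
dropped from $X_s$ at a cost $O(n^{-c})$ in $L^2$. Then $X_s$ is a Gaussian
quadratic form with operator norm $O(s^{-2})$ and trace norm $O(s^2)$. Hence
$|\Cov(X_s,X_{ys})|\le C\min(y,1/y)^2$. For fixed $y$, Lemma~\ref{lem:oracle}
gives
\[
 \Cov(X_s,X_{ys})\longrightarrow\frac{2y^{2\beta-2}}{\beta^2|U_\kappa|c_0^2}
 \int\widehat k_0(z)^2\,\widehat k_0(z/y)^2|z|^{-4\beta}\db z .
\]
Since $k_0$ is radial,
$\int_0^\infty y^{2\beta-2}\widehat k_0(z/y)^2\,dy/y=8\pi^2c_0|z|^{2\beta-2}$. The
limit therefore has integral $16\pi^2/(\beta^2|U_\kappa|)$ against $dy/y$.
Dominated convergence gives
\[
 (\log n)\Var\langle X_s\rangle\longrightarrow
 \frac{32\pi^2}{\beta|U_\kappa|(1-2/\kappa)},
\]
which tends to $J_{aa}^{-1}$ as $\kappa\to\infty$. The covariance of $X_s$ with
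the normalized energies at scale $\rho$ is $O(s^2/\rho^2)$, by the same norm
bounds. Lemma~\ref{lem:quad} now gives joint asymptotic normality, with no
correlation between the range and $(u,v)$.

\step{6. Letting the level grow.} Fix a large $\kappa$. We have shown that the law
of $h_n$ at the level-$\kappa$ estimator is at distance $o(1)$ from a mixture,
over $\upsilon$, of centered normal laws. This holds uniformly over
$\mathcal R\times\mathcal P_\kappa$. Choose $\kappa_n\to\infty$ so slowly that the
supremum of this distance at level $\kappa_n$ tends to zero. This choice does not
involve $P$. Let $\theta_n^*$ be the estimator at level $\kappa_n$. Each $P$
eventually lies in $\mathcal P_{\kappa_n}$. By Steps 4 and 5, the covariances in
the mixture then converge uniformly to $J(\theta_0,t_*)^{-1}$. \qed

\subsection{Proof of Theorem~\ref{thm:lan}}

Take $\mathcal R$ with $\theta_0$ in its interior, and put
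$\Delta_n=J_*h_n(\theta_n^*)$. We adjoin the randomization to the data, which does
not change likelihood ratios. Fix $h$, and put $\sigma^2=h^\top J_*h$ and
$T=h^\top\Delta_n$. For $0\le s\le1$, let $p_s$ be the density of
$\mathbb P_{n,sh}$. It is a mixture over the values of $F$ at the distinct sites,
which have a nondegenerate Gaussian law. So $p_s$ is smooth in $s$, and
$\{p_s>0\}$ does not depend on $s$. Let $\dot\ell_s=\partial_s\log p_s$.

The normalizations at $\theta_0$ and at the parameter with coordinate $sh$ differ
by a factor $I+o(1)$. Hence Theorem~\ref{thm:adapt} gives
$T\Rightarrow\N(s\sigma^2,\sigma^2)$ under $p_s$. Lemma~\ref{lem:stam} and
Theorem~\ref{thm:mle}(ii) give $\E_s\dot\ell_s^2\le\sigma^2+o(1)$, uniformly in
$s$.

Let $\chi$ be smooth, odd and bounded, with $0\le\chi'\le1$ and $\chi(x)=x$ for
$|x|\le M$. Put $\varphi_s=\chi(T-s\sigma^2)$, and let $Z\sim\N(0,\sigma^2)$. Then
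\[
 \int_0^1\E_s(\dot\ell_s\varphi_s)\,ds
 =\E_1\varphi_1-\E_0\varphi_0+\sigma^2\int_0^1\E_s\chi'(T-s\sigma^2)\,ds
 \longrightarrow\sigma^2\E\chi'(Z).
\]
Consequently
\[
 \limsup_n\int_0^1\E_s(\dot\ell_s-\varphi_s)^2ds
 \le\sigma^2-2\sigma^2\E\chi'(Z)+\E\chi(Z)^2,
\]
and the right side tends to zero as $M\to\infty$.

Fix $M_0$, take $M\ge M_0+\sigma^2$, and put
$E_s=\exp\{-\frac12(sT-s^2\sigma^2/2)\}$. On $\{|T|\le M_0\}$, $E_s$ is bounded
independently of $M$, and
\[
 \partial_s(E_s\sqrt{p_s})=\tfrac12(\dot\ell_s-\varphi_s)E_s\sqrt{p_s}.
\]
Integrate in $s$, then let $n\to\infty$ and $M\to\infty$. This gives
$\int_{|T|\le M_0}(E_1\sqrt{p_1}-\sqrt{p_0})^2\to0$. Since $T$ is tight,
$\log(p_1/p_0)=T-\sigma^2/2+o_P(1)$ under $p_0$. \qed

\subsection{Proof of Corollary~\ref{cor:minimax}}

The local asymptotic minimax theorem \citep[Theorem~3.11.5]{vw} states that in a
LAN sequence with information $J_*$, the left side in (i) is at least
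$\E\mathsf L(Z)$. Theorem~\ref{thm:lan} therefore gives the lower bound. The
uniformity in Theorem~\ref{thm:adapt} gives attainment.

For (ii), substitute $z=t^{-1/(2\beta)}z'$ in \eqref{eq:J}. This adds a constant
to the second component of $g$ and multiplies the third by $t^{1/\beta}$. Hence
$[J(\theta,t)^{-1}]_{vv}$ is proportional to $t^{d/(2\beta)}$, and
$[J(\theta,t)^{-1}]_{aa}$ to $t^{(d-4)/(2\beta)}$. The latter also holds for $d=4$,
by \eqref{eq:Jaa}. Finally, $\eta-\eta_0=u+2v\log R_n$, so the ratio for $\eta$
is that for $\nu$. \qed

\section{Proofs of the lemmas}\label{app:pf}

\subsection{Proof of Lemma~\ref{lem:quad}}

The variance bound follows by expanding the square. Append to each $Z_j$ the
centered products of its coordinates, obtaining $\bar Z_j$. The centered form
becomes $\sum_{i\ne j}Z_i^\top H_{ij}Z_j+\sum_jl_j^\top\bar Z_j$, with
$|l_j|\le C\|H_{jj}\|$. Truncating and recentering the $\bar Z_j$ changes this by
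arbitrarily little in $L^2$, so we may assume that they are bounded.

The expression is affine in each $\bar Z_j$. Replace these vectors one at a time
by Gaussian vectors with the same covariance. By Lindeberg's argument, the
expectation of a smooth test function changes by at most
\[
 C\sum_j\Bigl(\sum_i\|H_{ij}\|^2\Bigr)^{3/2}\le C\|H\|_\op\|H\|_\Fr^2\to0 .
\]
In the Gaussian case, diagonalization gives
$\sum_k\{\lambda_k(X_k^2-1)+\mu_kX_k\}$, with independent standard normal $X_k$
and $\max|\lambda_k|\to0$. Its cumulants of order at least three tend to zero.
\qed

\subsection{Proof of Lemma~\ref{lem:spec}}

(i) The bound $nf/t$ follows from $\sC\succeq tI$. Take
$\chi_D\in C_c^\infty$ equal to one on $D$. Then
$e_\xi=\int\widehat\chi_D(\zeta)e_{\xi+\zeta}\db\zeta$, and Cauchy--Schwarz gives
\[
 |c^*e_\xi|^2\le c^*\sS c\int|\widehat\chi_D(\zeta)|^2f(\xi+\zeta)^{-1}\db\zeta .
\]
Taking $c=\sC^{-1}e_\xi$ yields
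$w(\xi)\le\int|\widehat\chi_D(\zeta)|^2f(\xi)/f(\xi+\zeta)\db\zeta$. The ratio is at
most $C(1+|\zeta|)^{2\beta}$ and tends to one as $|\xi|\to\infty$. Also
$\int\chi_D^2$ can be taken arbitrarily close to $|D|$. The map $\B$ is positive
with $\B(1)\preceq I$, and $\tr\B(\chi)=\int\chi w\db\xi$. This gives the first two
norm bounds. The third follows from $\B(\chi)^2\preceq\B(\chi^2)$, which is
Cauchy--Schwarz.

(ii) The difference equals
\[
 \int_0^1\tr\bigl\{(tI+\sS[f_1+s(f_2-f_1)])^{-1}\sS[f_2-f_1]\bigr\}ds .
\]
Since $f_1+s(f_2-f_1)\ge csf$, part (i) bounds this by
$C\int_{f_1\ne f_2}\int_0^1\min\{1/s,nf/t\}\,ds\,d\xi$.

(iii) Insert $w\le C\min\{1,(R/|\xi|)^{2\beta}\}$ and use polar coordinates. For
$\Phi$, use (ii) with $f_1=0$. For the operator norm, note that $g_i\to0$
uniformly on $|\xi|\le n^A$.

(iv) Cauchy--Schwarz in the spectral integral gives
\[
 A_{jj}^2\le(\sC^{-1}\sS\sC^{-1})_{jj}\,(\sC^{-1}\sS[g_i^2f]\sC^{-1})_{jj}.
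\]
The first factor is at most $\Pi_{jj}/t$. The second factors sum to at most
$t^{-1}\int g_i^2w\le C$. This proves the first claim.

The number $t\Pi_{jj}$ is the least mean squared error of a linear predictor of
$F(x_j)$ under noise of variance $t$. Partition $D$ into finitely many cells on
which $\E\{F(x)-F(y)\}^2\le\delta$, and predict by cell averages. This shows that
$\Pi_{jj}\le C\delta$ for all but $C_\delta$ indices. Hence
$\sum_jA_{jj}^2\le C\delta+C_\delta\|A\|_\op^2$. Let $n\to\infty$ and then
$\delta\downarrow0$. \qed

\subsection{Proof of Lemma~\ref{lem:iid}}

Let $\mu_n$ be the empirical measure. Partition space into cubes $E$ of side
$s_n=(\log n/n)^{1/d}$, and put $X_n=\sum_E|\mu_n(E)-\mu(E)|$. Cauchy--Schwarz
gives $\E X_n\le C(\log n)^{-1/2}$. By the bounded differences inequality,
$X_n\to0$ almost surely. The $L^1(dx)$ norm of
$\rho^d\int\chi\{\rho(y-x)\}(\mu_n-\mu)(dy)$ is at most
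\[
 X_n\|\chi\|_{L^1}+2\sup_{|z|\le\sqrt d\,\rho s_n}\|\chi(\cdot+z)-\chi\|_{L^1}\to0 .
\]
Finally, $\rho^d\int\chi\{\rho(y-x)\}\mu(dy)\to p(x)\int\chi$ for almost every $x$,
by Lebesgue's differentiation theorem for measures. \qed

\subsection{Proof of Lemma~\ref{lem:szego}}

Let $s$ be real with $|s\chi|\le1/2$. Put $f_s=f\{1+s\chi(\cdot/\rho)\}$ and
$\phi_s=\phi(1+s\chi)/\tau$. We first show that
\begin{equation}\label{eq:logdet}
 \rho^{-d}\Phi(\sS[f_s]/t)\longrightarrow\iint\log(1+p\phi_s)\db z\,dx .
\end{equation}

Multiply $f_s$ by $\chi_1(\cdot/\rho)$, where $0\le\chi_1\le1$ is a radial function
in $C_c^\infty(\R^d\setminus\{0\})$ equal to one on a large annulus. By
Lemma~\ref{lem:spec}(ii), the left side changes by at most
$C\int_{\chi_1\ne1}\log(1+C|z|^{-2\beta})dz$, which is arbitrarily small. The new
matrix $X$ has entries $N^{-1}k_n\{\rho(x_i-x_j)\}$, where $N=n\rho^{-d}$ and
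$\widehat k_n\to\chi_1\phi_s$ in the Schwartz topology.

Next, partition space into cubes of side $1/\rho$, and delete the sites of each
cube that contains more than $MN$ of them. Choose $M$ with $|\{p=M\}|=0$. Deletion
decreases $\Phi$. By Fischer's inequality, the decrease is at most the sum of
$\Phi$ over the deleted cubes. Rescale a cube with $yN$ sites to the unit cube and
apply Lemma~\ref{lem:spec}(ii). Its contribution is at most
\[
 C\int\log\{1+Cy(1+|z|^2)^{-\beta}\}dz\le Cy^{d/(2\beta)}\le CM^{d/(2\beta)-1}y .
\]
The values $y$ sum to at most $\rho^d$, and $d<2\beta$. So the deletion has an
arbitrarily small effect on the left side of \eqref{eq:logdet} when $M$ is large.

For the remaining sites, put $\mu_{n,x}=N^{-1}\sum_j\delta_{\rho(x_j-x)}$. These
measures give mass at most $CM$ to unit cubes. Along a subsequence, for almost
every $x$, they converge vaguely to $p_M(x)\,dy$, where $p_M=p\mathbf 1_{\{p<M\}}$.
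Take $\chi_2\in C_c$ with integral one. For $j\ge1$, dominated convergence gives
\begin{align*}
 \rho^{-d}\tr X^j
 &=\int\!dx\int\chi_2(y_1)k_n(y_1-y_2)\cdots k_n(y_j-y_1)\prod_{i=1}^j\mu_{n,x}(dy_i)\\
 &\longrightarrow\iint(p_M\chi_1\phi_s)^j\db z\,dx .
\end{align*}
Schur's test bounds $\|X\|_\op$. We may therefore approximate $x^{-1}\log(1+x)$
uniformly by polynomials, which gives the limit of $\rho^{-d}\Phi(X)$. Letting
$M\to\infty$ and then $\chi_1\uparrow1$ proves \eqref{eq:logdet}.

Subtracting the case $s=0$ gives
\[
 \rho^{-d}\log\det[I+s\B\{\chi(\cdot/\rho)\}]\longrightarrow
 \iint\log(1+s\chi\Pi_\tau)\db z\,dx .
\]
By Lemma~\ref{lem:spec}(i), the left side is analytic and uniformly bounded in a
complex disc about $s=0$. By Vitali's theorem the second derivatives at zero
converge, which is the claim. \qed

\subsection{Proof of Lemma~\ref{lem:stam}}

Put $t=t_*$, $\zeta=-tq'/q$ and $\zeta_j=\zeta(\eps_j)$. Then $\E\zeta_j=0$ and
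$\E\zeta_j^2=t$. For a smooth function $\Psi$ of $(F,\eps)$ with bounded
derivatives, bounded itself, integration by parts gives
\begin{equation}\label{eq:ibp}
 \E(F\Psi)=\sS\,\E\nabla_F\Psi,\qquad \E(\zeta_j\Psi)=t\,\E\partial_{\eps_j}\Psi .
\end{equation}
Let $\partial$ be the derivative in a unit direction $h$, and put
$A=\sC^{-1}(\partial\sS)\sC^{-1}$. The true score is the conditional expectation,
given $Y$, of the score of $F$, so it is square integrable. It therefore suffices
to prove, uniformly over $\varphi\in C_c^\infty(\R^n)$, that
\begin{equation}\label{eq:dual}
 |\partial\,\E\varphi(Y)|\le\{(h^\top J_nh)^{1/2}+o(1)\}\,\|\varphi(Y)\|_{L^2}.
\end{equation}

Since $F$ is Gaussian,
$2\partial\,\E\varphi=\E\tr\{(\partial\sS)\nabla^2\varphi\}$. Also
$\partial\sS=\sS A\sS+t(\sS A+A\sS)+t^2A$. Define
\[
 \Xi=F^\top AF-\tr A\sS+2\sum_{i,j}A_{ij}F_i\zeta_j+\sum_{i\ne j}A_{ij}\zeta_i\zeta_j .
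\]
Two applications of \eqref{eq:ibp} give
\begin{equation}\label{eq:split}
 2\partial\,\E\varphi=\E(\Xi\varphi)+t\sum_jA_{jj}\E(\zeta_j\partial_j\varphi).
\end{equation}
Moreover,
\[
 \E\Xi^2=2\tr(A\sS)^2+4t\tr A\sS A+2t^2\sum_{i\ne j}A_{ij}^2
 \le2\tr(A\sC)^2=4h^\top J_nh .
\]

It remains to show that the sum in \eqref{eq:split} is $o(1)\|\varphi\|_{L^2}$. We
cannot integrate by parts in $\eps_j$ again, because $q$ may have only one
derivative. Write $\zeta=\zeta^{(1)}+\zeta^{(2)}$, with both terms centered under
$P$. Here $\zeta^{(1)}$ is a constant plus a function in $C_c^\infty$, and
$\|\zeta^{(2)}\|_{L^2(P)}\le\delta$.

By \eqref{eq:ibp}, $\E(\zeta_j^{(1)}\partial_j\varphi)=\E\{\varsigma(\eps_j)\varphi\}$,
where $\varsigma=\zeta\zeta^{(1)}/t-(\zeta^{(1)})'$ is centered and square
integrable. This part of the sum is at most
$C_\delta(\sum_jA_{jj}^2)^{1/2}\|\varphi\|_{L^2}$. By Lemma~\ref{lem:spec}(iv), that
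is $o(1)\|\varphi\|_{L^2}$.

For the second part we move $\partial_j$ onto the field and the other errors. Let
$\mathbf e_j$ be the $j$th basis vector, and put
\[
 c^{(j)}=(\sC-t\mathbf e_j\mathbf e_j^\top)^{-1}\mathbf e_j,\qquad
 V_j=F^\top c^{(j)}+\sum_{i\ne j}c_i^{(j)}\zeta_i .
\]
The inverse exists because $\sS_{jj}>0$. Since $V_j$ does not involve $\eps_j$,
\eqref{eq:ibp} applied conditionally on $\eps_j$ gives
$\E(\zeta_j^{(2)}\partial_j\varphi)=\E(\zeta_j^{(2)}V_j\varphi)$. The
Sherman--Morrison formula gives
\[
 \E V_j^2=c_j^{(j)}=(\sC^{-1})_{jj}/\Pi_{jj}\le1/(t\Pi_{jj}).
\]
For $i\ne j$, independence gives
$\E(\zeta_i^{(2)}V_i\,\zeta_j^{(2)}V_j)=c_j^{(i)}c_i^{(j)}(\E\zeta\zeta^{(2)})^2$.
We have $(\E\zeta\zeta^{(2)})^2\le t\delta^2$ and
$t\sum_{i\ne j}(c_i^{(j)})^2\le\E V_j^2$. Therefore
\[
 \E\Bigl(\sum_jA_{jj}\zeta_j^{(2)}V_j\Bigr)^2\le2\delta^2\sum_jA_{jj}^2\,\E V_j^2
 \le\frac{2\delta^2}{t}\sum_j\frac{A_{jj}^2}{\Pi_{jj}}\le C\delta^2,
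\]
again by Lemma~\ref{lem:spec}(iv). Letting $n\to\infty$ and then
$\delta\downarrow0$ proves \eqref{eq:dual}. \qed

\subsection{Proof of Lemma~\ref{lem:mix}}

We may assume $\rho|x-y|\ge5\kappa$. The two sets of errors are then independent,
and we can integrate them out. For jointly Gaussian vectors, the maximal
correlation of square integrable functions equals that of linear functions
\citep{kr}. It is thus enough to consider $X=\sum_{B_x}c_jF(x_j)$ and
$X'=\sum_{B_y}c_j'F(x_j)$, where $c$ and $c'$ annihilate polynomials.

Let $\varphi$ be smooth on the ball of radius $2\kappa/\rho$ about $x$. Subtract
its Taylor polynomial of degree $L$ at $x$. Multiply by a cutoff at scale $1/\rho$
that is supported in this ball and equals one on the sites of $B_x$, and call the
result $\varphi_1$. By Cauchy--Schwarz and rescaling,
\[
 \Bigl|\sum_jc_j\varphi(x_j)\Bigr|
 \le\sd(X)\Bigl(\int\frac{|\widehat\varphi_1|^2}{f}\db\xi\Bigr)^{1/2}
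 \le C\sd(X)\,\rho^{\nu-L-1}\sup|\nabla^{L+1}\varphi| .
\]
Here the supremum is over the ball, and we used
$1/f\le C\rho^{2\beta}(1+|\xi/\rho|^2)^{L+1}$.

Since $f$ is a symbol of order $-2\beta$, we have
$|\nabla^jK(z)|\le C|z|^{2\nu-j}$ for $j>2\nu$ and $z\ne0$
\citep[Chapter~VI, \S4]{stein}. Apply the displayed bound to $K(x'-y')$ in each
variable. This gives
\[
 |\Cov(X,X')|\le C\sd(X)\sd(X')\,(\rho|x-y|)^{2\nu-2L-2},
\]
and $2L+2-2\nu>d+1$. \qed

\subsection{Proof of Lemma~\ref{lem:lin}}

Multiplying the data by $\omega$, we may take $\omega=1$ in the expansions below.
Fix $x\in\G$, and note that $N^{-1/2}\le C\rho^{-\nu}$.

\step{The residuals.} Let $\pi_F$ be the least squares polynomial for $F$ on
$B_x$, and put $F_j^\circ=F(x_j)-\pi_F(x_j)$. The weights that define $F_j^\circ$
have bounded absolute sum and annihilate polynomials. Hence
\[
 \Var F_j^\circ\le C\int f(\xi)\min\{1,|\xi/\rho|^{2L+2}\}d\xi\le C\rho^{-2\nu}.
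\]
With overwhelming probability, $\max_j|F_j^\circ|\lesssim\rho^{-\nu}$. Likewise
$\osc\pi_F\le1/2$, because increments of $F$ in the ball have variance
$O(n^{-c})$.

Write $\pi=\pi_F+\pi_1$. The criterion is
$\avg\cos\{\eps_j'+F_j^\circ-\pi_1(x_j)\}$. Apply Hoeffding's inequality on a net
of polynomial size. It shows that, overwhelmingly and uniformly over
$\osc\pi_1\le2$, the criterion and its first two derivatives in $\pi_1$ differ by
$\lesssim\rho^{-\nu}$ from those of $Q_1\avg\cos\pi_1(x_j)$. Modulo constants in
$2\pi\mathbb Z$, the definition of $\G$ gives
$1-\avg\cos\pi_1(x_j)\ge c\sup|\pi_1|^2$ on this set. It also makes the Hessian at
$\pi_1=0$ uniformly negative definite.

So the criterion has a unique maximizer $\widehat\pi_1$ on this set. It is a
stationary point, and $\sup|\widehat\pi_1|\lesssim\rho^{-\nu}$. It depends only on
$(F^\circ,\eps')$, and $\pi_F+\widehat\pi_1$ satisfies the constraint that defines
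$\widehat\pi_x$. Thus, overwhelmingly and modulo $2\pi$,
\[
 \widehat\eps_{xj}=\eps_j'+\delta_j,\qquad
 \delta_j=F_j^\circ-\widehat\pi_1(x_j),\qquad \max_j|\delta_j|\lesssim\rho^{-\nu}.
\]
All variables below have polynomially bounded moments. Hence overwhelming bounds
also hold in $L^2$, and Lemma~\ref{lem:mix} applies to functions of the residuals,
up to errors smaller than every power of $n$.

Let $|c_j|\le C/N$ be deterministic, and let $\psi$ be periodic with
$\|\psi\|_{C^2}\lesssim1$. Then, overwhelmingly,
\begin{equation}\label{eq:taylor}
 \Bigl|\sum_jc_j\{\psi(\widehat\eps_{xj})-\psi(\eps_j')-\gamma\delta_j\}\Bigr|
 \lesssim\rho^{-2\nu}.
\end{equation}
Indeed, by Taylor's formula we need only bound
$\sum_jc_j\{\psi'(\eps_j')-\gamma\}\delta_j$. Hoeffding's inequality, given $F$,
applies to the part containing $F_j^\circ$ and separately to each monomial of
$\widehat\pi_1$.

\step{Part (i).} Take $c=b(x)$, for which $\sum_jb_j\delta_j=\sum_jb_jF(x_j)$.
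Since $|W_x|\lesssim\rho^{-\nu}$ overwhelmingly, \eqref{eq:taylor} shows that the
integrands of $T$ and $T^0$ differ by $\lesssim\rho^{-3\nu}$ in $L^2$. This bounds
the mean. Lemma~\ref{lem:mix} bounds the variance.

\step{Part (ii).} Let $X=Y'-\eps$. It is $\N(0,\sC)$ with
$\sC=\sS+\kappa^{-2}I$, and independent of $\eps$. With
$A=\sC^{-1}(\partial\sS)\sC^{-1}$, we have
$\partial\,\E T=\Cov(T,\frac12X^\top AX)$. The second variable has standard
deviation at most $\|\partial\|$. By (i), we may therefore replace $T$ by $T^0$ in
this covariance.

Write $T^0=V^\top BV$, where $V_j=\gamma F(x_j)+\psi(\eps_j')-\E\psi(\eps')$ and
$B=\int_{\G\cap U}b(x)b(x)^\top dx$. Gaussian integration by parts gives
$\Cov(V,X)=\gamma\sC$. Hence
\[
 \Cov(T^0,\tfrac12X^\top AX)=\gamma^2\tr(B\,\partial\sS)
 +O\Bigl(\sum_j|B_{jj}A_{jj}|\Bigr),
\]
where the last term comes from fourth cumulants. The first term is
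$\partial\,\E T^0$. Since $B_{jj}\le C/(Nn)$, the last is at most
$CN^{-1}n^{-1/2}\|A\|_\Fr\le C\rho^{-3\nu-d/2}\|\partial\|$.

\step{Part (iii).} Move along the segment from $Q$ to $Q'$, which lies in
$\mathcal Q$. The score of one error is $Q'-Q$ divided by a density that is
bounded below. So the score $\mathcal S_x$ of the errors in $B_x$ has standard
deviation at most $C\sqrt N\|Q-Q'\|$. The derivative of the mean of the integrand
of $T$ is its covariance with $\mathcal S_x$. By the proof of (i), this differs
from $\Cov(W_x^2,\mathcal S_x)$ by $\lesssim\rho^{-3\nu}\sqrt N\|Q-Q'\|$. Also
\[
 |\Cov(W_x^2,\mathcal S_x)|\le C\sum_jb_j^2\,\|Q-Q'\|\le CN^{-1}\|Q-Q'\|,
\]
which is no larger in order. Finally, $\sqrt N=\sqrt n\,\rho^{-d/2}$.

\step{Part (iv).} Stationarity of $\widehat\pi_1$ gives
$\avg\sin\widehat\eps_{xj}=0$. Apply \eqref{eq:taylor} with equal weights to $\sin$
and to $e^{il\,\cdot}$, and eliminate $\avg\delta_j$. This gives
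\[
 \Bigl|\avg e^{il\widehat\eps_{xj}}
 -\avg\Bigl\{e^{il\eps_j'}-\frac{ilQ_l}{Q_1}\sin\eps_j'\Bigr\}\Bigr|
 \lesssim\rho^{-2\nu}\asymp N^{-1}.
\]
By Lemma~\ref{lem:mix}, $\sd(\widehat Q_l)\lesssim(N\rho^d)^{-1/2}=n^{-1/2}$.
Cauchy--Schwarz with the score in (ii) then bounds $\partial\,\E\widehat Q_l$. The
covariance of the second average with $\mathcal S_x$ is exactly $Q_l'-Q_l$,
because $\sin$ has mean zero under both $Q$ and $Q'$. The remainder contributes
$\lesssim N^{-1/2}\|Q-Q'\|$. \qed

\subsection{Proof of Lemma~\ref{lem:oracle}}

The form $T^0$ is an integral of squares of the linear forms $W_x$. Their
coefficient vectors have squared norm $O(\rho^{-2\nu})$, which bounds the trace.
By Lemma~\ref{lem:mix}, their inner products are
$O\{\rho^{-2\nu}(1+\rho|x-y|)^{-d-1}\}$. Schur's test for this kernel bounds the
operator norm.

A filter is orthogonal to polynomials. Hence Assumption~\ref{a:den} gives
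$\max_{j\in B_x}|Np(x)b_j(x)-k\{\rho(x_j-x)\}|\to0$ in measure on $\G$. It follows
that $\widehat b_x(z)=\sum_jb_j(x)e^{-i\rho z\cdot(x_j-x)}$ converges to
$\widehat k(z)$. Moreover $|\widehat b_x(z)|\le C\min\{1,|z|^{L+1}\}$. Now
\[
 \rho^{2\nu}\,\E W_x^2
 =\gamma^2\int e^\eta(a\rho^{-2}+|z|^2)^{-\beta}|\widehat b_x(z)|^2\db z
 +\lambda N\sum_jb_j(x)^2\Var\psi(\eps').
\]
Dominated convergence gives the first formula of the lemma. The second follows in
the same way, because $\nabla_\vartheta\log f(\rho z)\to g(z)$.

Translation is continuous in measure, so the same limits hold at $x+x'/\rho$ for
fixed $x'$. Hence, in measure and up to $o(1)$,
\[
 \rho^{2\nu}\Cov(W_{\iota,x},W_{\iota',x+x'/\rho})
 =\int e^{ix'\cdot z}\,\widehat k_\iota\widehat k_{\iota'}
 \Bigl\{\gamma_\iota\gamma_{\iota'}\phi+
 \frac{\lambda\Cov(\psi_\iota(\eps'),\psi_{\iota'}(\eps'))}{p(x)}\Bigr\}\db z .
\]
The covariance of the two energies is
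$2\iint\Cov(W_{\iota,x},W_{\iota',x''})^2dx\,dx''$ plus a fourth cumulant term.
That term is $O\{n(Nn)^{-2}\}=o(\rho^{-4\nu-d})$. Lemma~\ref{lem:mix} justifies
dominated convergence in $x'$, and Parseval's identity gives
$\Omega_{\iota\iota'}$.

If the second energy is formed at scale $y\rho$, its weights converge in the same
way to the filter with transform $\widehat k_{\iota'}(z/y)$. The argument is
unchanged, with Lemma~\ref{lem:mix} applied to the larger balls. \qed

\end{document}
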